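\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\sg}{\sqrt{\sigma}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Rm}{\mathcal R}
\newcommand{\Sl}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pt}{\partial_t}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\Sv}{\mathbb S}
\newcommand{\Tt}{\mathbb T}
\newcommand{\co}[1]{H^{#1}_{co}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Regularity of free surface compressible Navier--Stokes flows, uniformly in the viscosity, the surface tension and the Mach number}
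\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional barotropic Navier--Stokes system in a bounded domain with a free surface. Under the Taylor sign condition, Mei, Wang and Xin obtained a lifespan and conormal estimates independent of the viscosity $\e$ and the surface tension $\sigma$. We show that, for prepared data, the lifespan and the estimates are also independent of the Mach number $\kappa$, with no relation among the three parameters. We use four conormal derivatives instead of six, and the top-order norm of the velocity gradient is bounded in $L^r$ in time for every finite $r$ instead of $r=4$. If $\sigma^2\lesssim\e$, in particular without surface tension, only two time derivatives of the velocity need to be of order one initially. The inviscid, zero surface tension and incompressible limits can then be taken simultaneously at arbitrary relative rates.

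\medskip\noindent AMS: 35Q35, 35R35, 35B25, 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

A barotropic viscous liquid filling a bounded domain $\Omega_t\subset\mathbb R^3$ obeys
\begin{equation}\label{NS}
\begin{cases}
\pt\rho+\dv(\rho u)=0,\qquad p(\rho)=p_e+\kappa^2q,\\
\rho(\pt u+u\cdot\nabla u)+\nabla q=\dv\Sv[u]+\rho f,
\end{cases}\qquad x\in\Omega_t,
\end{equation}
where $\Sv[u]=\mu\e(\nabla u+\nabla u^t)+\lambda\e\dv u\,I$, with $\mu>0$ and $2\mu+3\lambda>0$. Here $\e$ is the inverse Reynolds number and $\kappa$ is the Mach number. The pressure law is smooth on $(0,\infty)$ with $p'>0$, and the external pressure is normalized by $p_e=p(1)$. The force $f(t,x)$, which may be zero, is bounded with all its derivatives. The surface $\Gamma_t=\partial\Omega_t$ moves with the fluid, and
\begin{equation}\label{BC}
(qI-\Sv[u])n=\sigma Hn\quad\text{on }\Gamma_t,
\end{equation}
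where $n$ is the outer unit normal, $H=\dv_\Gamma n$, and $\sigma\ge0$ is the surface tension.

For fixed parameters, local solvability is classical \cite{SV,ST,Za,EBS}. As $\e\to0$ a boundary layer forms, and one cannot expect bounds on two normal derivatives of $u$. For incompressible fluids, Masmoudi and Rousset \cite{MR} obtained uniform bounds in conormal and Lipschitz norms. Surface tension was added by Elgindi and Lee \cite{EL} and, uniformly in $\sigma$, by Wang and Xin \cite{WX}. The work closest to ours is that of Mei, Wang and Xin \cite{MWX}. They treat \eqref{NS}--\eqref{BC} with $\kappa=1$, $f=0$, $p=\rho^\gamma$, uniformly in $\e$ and $\sigma$, using $m\ge6$ space-time conormal derivatives.

The limit $\kappa\to0$ has been studied separately. For the free boundary Euler equations see Lindblad and Luo \cite{LL}, Disconzi and Luo \cite{DL}, and Luo and Zhang \cite{LZ}, whose estimates are also uniform in $\sigma$. For $\e=\sigma=0$, Zhang \cite{Zh} needs only two bounded time derivatives; see also Gu and Wang \cite{GW}. At fixed viscosity and $\sigma=0$, Masmoudi, Rousset and Sun \cite{MRS} justify the limit for data that are less prepared than ours. We know of no earlier estimate for \eqref{NS}--\eqref{BC} that is uniform in both $\e$ and $\kappa$, even when $\sigma=0$. In this paper we prove estimates that are uniform in all three parameters.

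\subsection{Reformulation in Lagrangian coordinates}

Fix a smooth bounded connected domain $\Omega$ with boundary $\Gamma$. Let $\eta_0:\overline\Omega\to\overline{\Omega_0}$ be an orientation preserving diffeomorphism, let $\eta(t,y)$ be the trajectory issued from $\eta_0(y)$, and put $v=\pt\eta$. All functions are regarded as functions of $(t,y)$, so that $\pt$ is the material derivative. We write $D$ for the gradient in $y$. The symbols $\nabla=(D\eta)^{-t}D$, $\dv$, $\curl$, $\Delta$, $\nG$ keep their Eulerian meaning. Set
\[
J=\det D\eta,\quad \mm=\rho J,\quad s=\kappa^{-2}\log\rho,\quad \varrho=\kappa s,\quad \mathsf c=\rho p'(\rho),\quad \Tt=qI-\Sv[v].
\]
Then $\mm$ does not depend on $t$, $dq=\mathsf c\,ds$, and the problem reads
\begin{equation}\label{L}
\kappa^2\pt s+\dv v=0,\quad \dv\Tt=\rho(f-\pt v)\ \text{ in }\Omega,\qquad \Tt n=\sigma Hn\ \text{ on }\Gamma .
\end{equation}
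The Taylor coefficient is $a=-n\cdot\nabla q|_\Gamma$.

Let $Z_1,\dots,Z_N$ generate, over $C^\infty(\overline\Omega)$, the smooth vector fields tangent to $\Gamma$, and let $Z_0=\pt$. In $Z_j$ and $Z_l$ the index is always nonzero. For a word $\alpha$ in the letters $0,\dots,N$ of length $|\alpha|\le4$, let $Z^\alpha$ be the corresponding product. A word is \emph{spatial} if it does not contain the letter $0$. Given $\delta\in\{1,\kappa\}$, define
\[
\Z^\alpha=\delta_\alpha Z^\alpha,\qquad
\delta_\alpha=1,\ 1,\ \delta,\ \delta^2,\ \delta^2\quad\text{if $0$ occurs $0,1,2,3,4$ times in $\alpha$.}
\]
We write $\|\cdot\|$, $\|\cdot\|_\infty$, $|\cdot|_0$ for the norms of $L^2(\Omega)$, $L^\infty(\Omega)$, $L^2(\Gamma)$. At a fixed time,
\[
\|g\|_k=\sum_{|\alpha|\le k}\|\Z^\alpha g\|,\qquad
\|g\|_{1,\infty}=\sum_{|\alpha|\le1}\|Z^\alpha g\|_\infty,\qquad
|g|_k=\sum_{|\alpha|\le k}|\Z^\alpha g|_0 .
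\]
The norm of $\co k$ is defined like $\|\cdot\|_k$, with spatial words only. For $|\alpha|=4$, let $\alpha^i$ be $\alpha$ with its $i$-th letter $\alpha_i$ deleted. The role of the derivatives of a height function is played by
\begin{equation}\label{psi}
\psi^\alpha=\Z^\alpha\eta\cdot n+\psi_*^\alpha,\qquad
\psi_*^\alpha=\delta_\alpha\sum_{i=1}^4Z^{\alpha^i}\eta\cdot Z_{\alpha_i}n .
\end{equation}
The main energy is
\[
\E_1(t)=\|(v,\varrho)\|_4+\|Dv\|_{1,\infty}+\sum_{|\alpha|=4}\big(|\psi^\alpha|_0+\sg\,|\psi^\alpha|_{H^1(\Gamma)}\big).
\]

\subsection{Main results}

Time derivatives at $t=0$ are computed from the equations. Smooth data are \emph{compatible} if all time derivatives of the boundary condition hold at $t=0$. Constants may always depend on $\Omega,\mu,\lambda,p,f$.

\begin{theorem}[Uniform regularity]\label{T1}
Let $M\ge1$, $\e,\kappa\in(0,1]$ and $\sigma\in[0,1]$. Assume either
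\[
{\rm(I)}\ \ \delta=1,\qquad\text{or}\qquad{\rm(II)}\ \ \delta=\kappa\ \text{ and }\ \sigma^2\le M\e .
\]
Consider smooth compatible data such that, at $t=0$,
\begin{gather}
M^{-1}\le\rho\le M,\qquad |\eta(y)-\eta(y')|\ge M^{-1}|y-y'|,\qquad a\ge M^{-1},\label{H1}\\
\|\eta\|_{H^5}+\|(v,\varrho)\|_4+\|D(v,s)\|_3+\|D(v,s)\|_{1,\infty}+\sg\,|n|_4+\se\,\|D^2\log\rho\|_{\co2}\le M.\label{H2}
\end{gather}
There are $T_0,C>0$, depending only on $M$, such that \eqref{NS}--\eqref{BC} has a unique smooth solution on $[0,T_0]$. It satisfies \eqref{H1} with $2M$ in place of $M$, and
\begin{gather}
\sup_{[0,T_0]}\big(\E_1+\|D\eta\|_3+\|q\|_{W^{1,\infty}}\big)\le C,\label{C1}\\
\int_0^{T_0}\Big(\|Dq\|_3^2+\|Dq\|_{1,\infty}^2+\|\pt v\|_3^2+\e\|Dv\|_4^2+\e\|D\nabla v\|_2^2+\e^2\|D\nabla v\|_3^2\Big)dt\le C,\label{C2}\\
\int_0^{T_0}\big(\|Dv\|_3+\se\,\|D^2v\|_\infty\big)^rdt\le C(M,r)\qquad\text{for every }1\le r<\infty.\label{C3}
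\end{gather}
\end{theorem}

\begin{theorem}[Inviscid, zero surface tension and incompressible limits]\label{T2}
Take solutions as in Theorem \ref{T1}, with the same $M$ and with $(\e_k,\sigma_k,\kappa_k)\to(\e,\sigma,\kappa)\in[0,1]^3$. Then $\|\rho_k-1\|_\infty\le C\kappa_k^2$. Along a subsequence, $(\eta_k,v_k,q_k)$ converges uniformly on $[0,T_0]\times\overline\Omega$, and $\eta_k|_\Gamma$ converges in $C([0,T_0];C^2(\Gamma))$. The limit satisfies $v\in L^\infty(W^{1,\infty}\cap\co4)$ and $q\in L^\infty W^{1,\infty}$. It solves \eqref{NS} in distributions and \eqref{BC} pointwise, with the limiting parameters. If $\kappa=0$, this is the incompressible free surface Navier--Stokes ($\e>0$) or Euler ($\e=0$) system.
\end{theorem}

\begin{remark}
Case (I) puts no restriction on $(\e,\sigma,\kappa)$. For $\kappa=1$, \eqref{H2} is a Lagrangian form of the hypothesis of \cite{MWX} at order $4$ instead of $m\ge6$, with an initial surface in $H^{9/2}$. It omits their bounds on $\se\,\nabla^2u_0$ in $L^\infty$ and on $\Delta p_0$ without a factor $\se$. The analogue of the bound on $\|Dv\|_3$ in \eqref{C3} is proved in \cite{MR,MWX} for $r=4$.
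\end{remark}

\begin{remark}
Let $\eta_0$ be the identity and let $(u_0,q_0)$ be bounded in $C^\infty(\overline\Omega)$. In case (II), \eqref{H2} holds as soon as
\begin{equation}\label{prep}
\dv u_0=O(\kappa^2),\qquad \Delta q_0+\tr(\nabla u_0)^2-\dv f(0)=O(\kappa)\qquad\text{in }C^\infty(\overline\Omega).
\end{equation}
Indeed, \eqref{prep} says that $\pt s$ and $\kappa\pt^2s$ are bounded at $t=0$. Then \eqref{L} bounds in turn $\pt^2v$, $\kappa\pt^3v$, $\kappa^2\pt^3s$, $\kappa^2\pt^4v$ and $\kappa^3\pt^4s$.

For an example, take $p=\rho^\gamma$, the unit ball, and any force equal to $-x$ on the ball for $t\le0$. The hydrostatic state with $q_0=2\sigma$ on $\Gamma$ is admissible in case (I) for all parameters, and the force then sets the fluid in motion. Adding $(\kappa^2u_1,\kappa q_1)$ with $u_1,q_1\in C_c^\infty(\Omega)$ preserves compatibility and \eqref{prep}. These data are admissible in case (II), although $\pt^3v(0)$ has size $\kappa^{-1}$ if $q_1\neq0$.
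\end{remark}

\begin{remark}
One would like to take $\delta=\kappa$ for every $\sigma$. We do not prove this: for $\sigma^2\gg\e$ we need four bounded time derivatives. We also do not reach $r=\infty$ in \eqref{C3}, and we do not propagate the norms of order higher than four, or the bounds on $\Delta p$, of \cite{MWX}.
\end{remark}

\subsection{Sketch of the proof}

\emph{Step 1: The pressure.} We estimate the effective viscous flux $P=q-(2\mu+\lambda)\e\dv v$, familiar from \cite{Ho}. The density is recovered from $P$ by a relaxation equation, uniformly in the relaxation time. In case (II), mixed derivatives of $P$ come from a Dirichlet problem. This idea and the choice of weights are adapted from the inviscid works \cite{Zh,GW}.

\emph{Step 2: Normal derivatives.} As in \cite{MR,MWX}, we use that on $\Gamma$ the vorticity is a combination of tangential derivatives of $v$. At top order we replace the microlocal symmetrizer of \cite{MR} by an energy estimate with a self-similar weight. This gives \eqref{C3}.

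\emph{Step 3: Conormal energy.} We use the good unknowns of Alinhac \cite{Al}, with a corrected velocity. The correction removes the worst capillary term, and is a variant of the conversion of that term into a volume integral in \cite{MWX}. The derivative $\pt^4q$ has no uniform bound, a difficulty already present in \cite{WX}. For this derivative we also correct the divergence, so that only $\kappa\delta^2\pt^4q$ enters.

\emph{Step 4: $L^\infty$ estimates.} These follow from De Giorgi's method at the scale $\se$.

Section 2 contains product estimates, and Section 3 the differentiated equations. Section 4 proves the a priori estimate, and Section 5 the theorems. Three linear lemmas are proved in the Appendix.

\section{Preliminaries}

\subsection{General inequalities}

We use the trace inequalities $|g|_0^2\lesssim\|g\|\|g\|_{H^1}$ and $|g|_{L^4}\lesssim|g|_{H^{1/2}}\lesssim\|g\|_{H^1}$, together with
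\begin{equation}\label{sob}
\|g\|_\infty\lesssim\|(g,Dg)\|_{\co1},\qquad \|gh\|\lesssim\|g\|_{H^1}\|h\|_{\co1},\qquad \|Z_jg\|_{L^4}^2\lesssim\|g\|_\infty\|g\|_{\co2}.
\end{equation}
In a chart with normal variable $z$, the first two follow from $H^1\subset L^\infty_zH^{1/2}(\mathbb R^2)$ and two-dimensional embeddings. The third follows by integration by parts.

The weights decrease with the number of time letters, and $\delta_\alpha\le\delta_\beta\delta_\gamma$ when $\alpha$ is split into two subwords $\beta,\gamma$. Leibniz' rule can therefore be used with $\Z$ in place of $Z$. Moreover,
\begin{equation}\label{wt}
\kappa\|\pt g\|_k\le\|g\|_{k+1},\qquad \|\Z^\beta g\|_{\co k}\le\|g\|_{|\beta|+k}.
\end{equation}
For $|\beta|\le3$, let $\Rm^\beta(g,h)$ denote any function bounded pointwise by $C\sum|\Z^{\beta_1}g||\Z^{\beta_2}h|$, where $|\beta_1|+|\beta_2|\le|\beta|$ and $|\beta_2|<|\beta|$. Then
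\begin{equation}\label{com}
\begin{aligned}
\Z^\beta(gh)&=g\Z^\beta h+\Rm^\beta(g,h),\\
\Z^\beta D\cdot(gDh)&=D\cdot\big(gD\Z^\beta h+\Rm^\beta(g,Dh)\big)+\Rm^\beta(g,Dh).
\end{aligned}
\end{equation}
The terms of $\Rm^\beta(g,h)$ are estimated in $L^2$ by the following \emph{product rules}.
\begin{itemize}
\item Terms with $|\beta_1|\le1$ are bounded by $\|g\|_{1,\infty}\|h\|_{|\beta|-1}$.
\item Terms with $|\beta_2|=0$ are bounded by $\|g\|_3\|h\|_\infty$.
\item The remaining \emph{middle terms} have $(|\beta_1|,|\beta_2|)=(2,1)$ and occur only for $|\beta|=3$. They are bounded by $\|g\|_2\|h\|_{1,\infty}$, and by \eqref{sob} also by $C\|(g,Dg)\|_2\|h\|_2$.
\end{itemize}
In particular, $\|g\|_\B:=\|g\|_3+\|g\|_{1,\infty}$ defines an algebra that is stable under smooth functions. We also put
\[
[h]_\e=\e\|h\|_3+\se\,(\|h\|_2+\|h\|_\infty).
\]

At every point of $\overline\Omega$, the linear map $\nabla V\mapsto(\dv V,\curl V,Z_1V,\dots,Z_NV)$ is injective. Its canonical left inverse $\mathcal L$ is a smooth function of $(y,D\eta)$, and
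\begin{equation}\label{dc}
\nabla V=\mathcal L(y,D\eta)(\dv V,\curl V,Z_1V,\dots,Z_NV)
\end{equation}
for every vector field $V$.

\subsection{Estimates involving $\eta$}

Define $A(t)=1+\|Dv\|_3$ and
\begin{align*}
\E_0(t)&=\|\eta\|_4+\|D\eta\|_\B+\se\big(\|D\eta\|_4+\|D^2\eta\|_{\co2}+\|D^2\eta\|_\infty\big)+\|Ds\|_\infty+\|D\varrho\|_2+\sg\,|n|_3,\\
\mathcal N(T)&=\sup_{[0,T]}(\E_0+\E_1)+\Big(\e\int_0^T\|Dv\|_4^2\,dt\Big)^{1/2}+\|A\|_{L^8(0,T)}.
\end{align*}
Until the end of Section 4 we consider a smooth solution on $[0,T]$, $T\le1$, with data as in Theorem \ref{T1}. We assume that
\begin{equation}\label{boot}
\mathcal N(T)\le R,\qquad\text{\eqref{H1} holds on $[0,T]$ with $2M$ in place of $M$.}
\end{equation}
Constants $C_0$ depend only on $M$, and constants $\Lambda$ only on $M$ and $R$. The symbol $O_r$ denotes a function of $t$ whose $L^r(0,T)$ norm is at most $\Lambda$. In an equation in $\Omega$, it denotes a function whose $L^2(\Omega)$ norm is $O_r$. Thus $A=O_8$.

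The letter $B$ denotes a smooth function of $(y,Z_1\eta,\dots,Z_N\eta)$. On $\Gamma$, the normal $n$ and the area element have this form, and $\nG=\sum e^jZ_j$ with vectors $e^j$ of this form. We extend $n$ and $e^j$ to functions $B$ on $\Omega$, using the same formulas on the level surfaces of boundary charts and a partition of unity. A sum $\sum B_jZ_jv$ is called \emph{tangential}. Examples are $\pt n$ and $\dv_\Gamma v$. A \emph{coefficient} is a function $g$ with
\[
\|g\|_\B+\|\pt g\|_{1,\infty}+\se\,\|Dg\|_{\co2}\le\Lambda .
\]

\begin{lemma}\label{basic}
{\rm(i)} If $g$ is $J$ or a smooth function of $(\kappa,\varrho)$, then $\|g\|_4+\|g\|_{1,\infty}+\|Dg\|_2+\|Dg\|_\infty\le\Lambda$. Also
\[
\|\mm\|_4+\|D\mm\|_\B+\|\dv v\|_\B\le\Lambda,\qquad \kappa\|\pt v\|_\B\le\Lambda A .
\]
{\rm(ii)} $\|(B,\pt B)\|_\B+\|DB\|_2+\|DB\|_\infty+\se\,\|DB\|_3\le\Lambda$.

\noindent{\rm(iii)} If $h$ is tangential, then $\|h\|_\B+\|Dh\|_\infty\le\Lambda$ and
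\[
\|Dh\|_2\le\Lambda A,\quad \se\,\|Dh\|_3=O_2,\quad \e^{1/4}|h|_3=O_4,\quad \|\pt h\|_2\le\Lambda(1+\|\pt v\|_3).
\]
{\rm(iv)} Smooth functions of $(y,\rho,D\eta)$ are coefficients. For a coefficient $g$ and $|\beta|=2$,
\begin{equation}\label{mid}
\|\Z^\beta g\|_{L^4}\le\Lambda,\qquad \se\,\|h\Z^\beta g\|\le\Lambda\|h\|_{\co1},\qquad [gh]_\e\le\Lambda[h]_\e .
\end{equation}
{\rm(v)} $\se\,[\Z^\alpha,\nabla]v=O_8$ for $|\alpha|\le4$. In particular $\se\,\|\nabla v\|_4=O_2$.
\end{lemma}

\begin{proof}
By \eqref{sob}, $\|\varrho\|_{1,\infty}\le\Lambda$. In (i), a product of two second-order factors is estimated in $H^1\times\co1$, and in every other product all factors but one are bounded. We then use $J=\mm/\rho$, $\dv v=-\kappa\pt\varrho$, \eqref{H2}, \eqref{sob} and \eqref{wt}.

The functions $Z_j\eta$ and $Z_jv$ are bounded in $\B$, and $DZ_j\eta$ is bounded in $\|\cdot\|_2$ and in $L^\infty$. The product rules, with the second bound for middle terms, give (ii) and the interior bounds in (iii). The boundary bound follows from the trace inequality.

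The first assertion of (iv) follows from the product rules and $\pt\rho=-\rho\dv v$. Let $|\beta|=2$. If $\beta$ contains $0$, then $\Z^\beta g$ is bounded. Otherwise $\se\,\|Z^\beta g\|_{H^1}\le\Lambda$, and we use \eqref{sob}. This proves the first two bounds in \eqref{mid}, and the second controls the middle terms in the third. The same bound gives $\se\,\|(D\eta)^{-1}\|_4\le\Lambda$, and it controls the product of two second-order factors in (v). In the other products in (v), one factor is bounded.
\end{proof}

\section{Equations for higher order conormal derivatives}

\subsection{The vorticity and the effective flux}

Let $\omega=\curl v$, $\nu=(2\mu+\lambda)\e$ and $P=q-\nu\dv v$. By \eqref{L},
\begin{gather}
\nabla P=\rho(f-\pt v)-\mu\e\curl\omega,\qquad \nu\kappa^2\pt s+q=P,\label{P}\\
\Delta P=\rho\big(\kappa^2\pt^2s-\tr(\nabla v)^2+\dv f+\kappa\nabla\varrho\cdot(f-\pt v)\big).\label{DP}
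\end{gather}
Put $\mathsf a=\mu\rho^{-1}(D\eta)^{-1}(D\eta)^{-t}$ and $\mathsf b=-\se\,\mathsf aD\log\mm$. Both are coefficients; for $\mathsf b$ use \eqref{mid} and the last term in \eqref{H2}. Taking the curl in \eqref{P} gives
\begin{equation}\label{om}
\begin{gathered}
\mathcal P\omega:=\pt\omega-\e D\cdot(\mathsf aD\omega)+\se\,\mathsf b\cdot D\omega=F,\\
F=\curl f+\omega\cdot\nabla v-\omega\dv v+\kappa^2\nabla s\times(f-\pt v).
\end{gathered}
\end{equation}
Here $\mathcal P=\pt-\mu\e\rho^{-1}\Delta$. By Lemma \ref{basic},
\begin{equation}\label{F}
\|F\|_\infty\le\Lambda,\qquad \|F\|_\B\le\Lambda A(1+\|Ds\|_\B).
\end{equation}
For $|\beta|\le3$, \eqref{com} yields
\begin{equation}\label{omb}
\mathcal P\Z^\beta\omega=\Z^\beta F+G_0^\beta+\se\,D\cdot G_1^\beta,\qquad G^\beta=(G_0^\beta,G_1^\beta)=\se\,\Rm^\beta((\mathsf a,\mathsf b),D\omega).
\end{equation}
By \eqref{BC}, the tangential part of $n\cdot\nabla v$ is $-n^k\nG v^k$. Therefore $\omega=\tilde\omega$ and $P=\tilde P$ on $\Gamma$, where
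\[
\tilde\omega=\sum_j\big(e^j\times Z_jv-(n\cdot Z_jv)\,n\times e^j\big),\qquad \tilde P=\sum_je^j\cdot Z_j(\sigma n-2\mu\e v).
\]
Note that $\tilde\omega$ is tangential.

\begin{lemma}\label{bdv}
We have $\se\,\|D\omega\|_\infty+\|DP\|_\infty\le\Lambda A$. In case {\rm(II)}, $\|\Z^\beta\tilde P\|_{H^1}=O_2$ whenever $|\beta|\le3$ and $\beta$ contains $0$.
\end{lemma}

\begin{proof}
The map $\eta$ is bi-Lipschitz and $\eta|_\Gamma$ is bounded in $C^2$. Hence $\Omega_t$ is a $C^2$ domain with charts controlled by $\Lambda$. By \eqref{om}, $\|\omega\|_\infty+\e\|\Delta\omega\|_\infty\le\Lambda$. By Lemma \ref{basic}(iii), $|\tilde\omega|_{C^{1,1/4}}\lesssim|\tilde\omega|_{H^{5/2}}\le\Lambda A$. The local estimates for Poisson's equation \cite[\S8.11]{GT} bound the gradient by the supremum of the solution, the supremum of its Laplacian and the $C^{1,1/4}$ norm of its boundary value. Applied on balls of radius $\se/\Lambda$, they give the bound on $D\omega$. The bound on $DP$ then follows from \eqref{P}.

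In case (II), $\sigma\le\sqrt{M\e}$. The viscous part of $\tilde P$ is covered by Lemma \ref{basic}(iii). So is $\sigma e^j\cdot\Z^\beta Z_jn$, since it involves at most three derivatives of the tangential function $\pt n$. The other terms have the form $\sigma\Z^{\beta_1}B\,\Z^{\beta_2}B'$ with $|\beta_i|\le3$ and $|\beta_1|+|\beta_2|\le4$. They are bounded in $H^1$ by Lemma \ref{basic}(ii) and \eqref{sob}.
\end{proof}

\subsection{A commutator estimate}

Fix $|\alpha|=4$. Write $\xi=\Z^\alpha\eta$, $\xi_n=\xi\cdot n$, $\psi=\psi^\alpha$, $\psi_*=\psi^\alpha_*$, and let $g^\sharp=\Z^\alpha g-\xi\cdot\nabla g$ be the good unknown. Let $\widetilde\Z^\alpha$ be obtained from $\Z^\alpha$ by replacing each $Z_j$ by $Z_j+D\cdot Z_j$.

\begin{lemma}\label{null}
For smooth $g$,
\begin{gather}
\widetilde\Z^\alpha(J\nabla g)=J\big(\nabla g^\sharp+\xi\cdot\nabla\nabla g+\dv\xi\,\nabla g\big)+\mathcal C(g),\label{al}\\
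\|\mathcal C(g)\|\le\Lambda\Big(\|Dg\|_3+\|Dg\|_\infty+\min\big\{\|Dg\|_{1,\infty},\ \e^{-1/2}\|Dg\|_2\big\}\Big).\notag
\end{gather}
Moreover $\|\dv\xi\|\le\Lambda$.
\end{lemma}

\begin{proof}
We have $J\nabla_1g=\det(Dg,D\eta^2,D\eta^3)$, and similarly for the other components. On such a Jacobian, $Z_j+D\cdot Z_j$ acts by applying $Z_j$ to each of the three functions in turn. The terms in which all four fields fall on one function give the explicit part of \eqref{al}. The others are
\[
\delta_\alpha\det(DZ^{\beta_1}g,DZ^{\beta_2}\eta^2,DZ^{\beta_3}\eta^3),\qquad \textstyle\sum|\beta_i|=4,\quad|\beta_i|\le3 .
\]
In each product in this determinant at most one $D$ is a normal derivative, and the other two are fields $Z_j$.

If the lengths are $2,2,0$ in some order, one of the two second-order factors therefore lies in $H^1$, and the other lies in $\co1$. We then use \eqref{sob}. If $|\beta_1|\ne1$, in all remaining products two factors are bounded.

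Let $|\beta_1|=1$. The bound $\Lambda\|Dg\|_{1,\infty}$ is immediate. Alternatively, if the derivative on $g$ is a $Z_j$, then $\|Z_jZ^{\beta_1}g\|_\infty\lesssim\|Dg\|_3$. If it is normal, then the higher factor in $\eta$ has $H^1$ norm at most $\Lambda\e^{-1/2}$, while $\|DZ^{\beta_1}g\|_{\co1}\lesssim\|Dg\|_2$.

Finally, $g=\eta^1$ gives $\widetilde\Z^\alpha J=J\dv\xi+O_\infty$, and $\|J\|_4\le\Lambda$.
\end{proof}

\subsection{Identities on the boundary}

For a space $Y$ of functions on $\Gamma$, write $g\in\Sl(Y)$ if $|g(0)|_Y\le C_0$ and $|\pt g|_Y=O_4$. Then $|g(t)|_Y\le C_0+\Lambda T^{3/4}$, and these classes are stable under bounded bilinear products. By \eqref{sob} and the trace inequality,
\begin{equation}\label{slow}
\Z^\beta\eta\in\Sl(L^\infty)\quad(|\beta|\le2),\qquad \Z^\beta\eta\in\Sl(L^4)\quad(|\beta|=3).
\end{equation}
Hence $Z^\gamma B\in\Sl(W^{1,4})$ for $|\gamma|\le1$, and $\Z^\gamma B\in\Sl(L^4)$ for $|\gamma|=2$. In $\Omega$, define $\varphi=\sigma|\nG n|^2\xi_n$ if $\alpha=0000$, and $\varphi=0$ otherwise.

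\begin{lemma}\label{surf}
We have $\sg\,|\pt n|_3=O_4$ and $|\psi(0)|_0+\sg\,|\psi(0)|_{H^1}\le C_0$. On $\Gamma$,
\begin{equation}\label{curv}
\sigma(\Z^\alpha H-\xi\cdot\nG H)+\varphi=-\sigma\Delta_\Gamma\psi+\sigma r_2,\qquad \sg\,r_2\in\Sl(H^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Z^\alpha$ to $Z_j\eta\cdot n=0$ and compare with $Z_j\psi$. The terms with at least four derivatives on $\eta$ add up to $Z_j\psi-\xi\cdot Z_jn$, modulo terms with fewer derivatives on $\eta$ and the commutator $[\Z^\alpha,Z_j]\eta\cdot n$. This commutator is a combination of terms $\Z^\gamma Z_l\eta\cdot n$ with $|\gamma|\le3$, which we rewrite using $\Z^\gamma(Z_l\eta\cdot n)=0$. Multiplying by $e^j$ and summing gives the tangential part of $\Z^\alpha n$. The normal part comes from $\Z^\alpha|n|^2=0$. Since $\nG n$ is symmetric, we obtain
\begin{equation}\label{Zn}
\Z^\alpha n=-\nG\psi+\xi\cdot\nG n+r_1 .
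\end{equation}
Here $r_1$ is a sum of terms $B\,\Z^\beta\eta\cdot\Z^\gamma n$ with $|\beta|+|\gamma|\le5$ and of terms $B\,\Z^\beta n\cdot\Z^\gamma n$ with $|\beta|+|\gamma|=4$, always with $|\beta|,|\gamma|\le3$. By \eqref{slow}, $|r_1|_0\le\Lambda(1+|n|_3)$. At $t=0$ this holds with $C_0$, and $\|\xi(0)\|_{H^1}\le C_0$. This gives the initial bound.

In case (I), use \eqref{Zn} for words containing $0$, for which $|\xi|_0\le\Lambda A$. Together with $|\pt n|_2\le\Lambda A$, it gives $\sg\,|\pt n|_3\le\Lambda A$. In case (II), $\sg\,|\pt n|_3=O_4$ by Lemma \ref{basic}(iii). In both cases $\sg\,\Z^\gamma n\in\Sl(L^2)$ for $|\gamma|\le3$, and so $\sg\,r_1\in\Sl(L^2)$.

Write $g\equiv0$ if $\sg\,g\in\Sl(H^{-1})$, and recall that $L^{4/3}(\Gamma)\subset H^{-1}(\Gamma)$. From $gZ_lh=Z_l(gh)-hZ_lg$ we get, for $|\gamma|\le3$,
\begin{equation}\label{disc}
\begin{aligned}
gZ_l\Z^\gamma n&\equiv0&&\text{if }g\in\Sl(W^{1,4}),\\
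gZ_l\Z^\gamma\eta&\equiv0&&\text{if }\sg\,g\in\Sl(H^1).
\end{aligned}
\end{equation}
Expand $\Z^\alpha H=\Z^\alpha\sum e^j\cdot Z_jn$, and let $k$ be the number of derivatives falling on $e^j$.
\begin{itemize}
\item The terms with $k=1$, and $e^j\cdot[\Z^\alpha,Z_j]n$, are covered by the first line of \eqref{disc}.
\item The terms with $k=2$, multiplied by $\sg$, lie in $\Sl(L^4)\Sl(L^2)\subset\Sl(L^{4/3})$.
\item For $k=3$, use $\Z^\gamma e^j=\sum BZ_l\Z^\gamma\eta+\Sl(L^4)$ and the second line of \eqref{disc}.
\item For $k=4$, let $\dot e^j$ be the derivative of $e^j$ along $\eta+\tau\xi$ at $\tau=0$. Then $\Z^\alpha e^j-\dot e^j$ is a sum of terms in $\Sl(L^2)$ and of terms $gZ_l\Z^\gamma\eta$ with $g\in\Sl(W^{1,4})$ and $|\gamma|\le3$.
\end{itemize}
The variation formula for the surface divergence gives $\sum\dot e^j\cdot Z_jn=-\nG\xi:\nG n$. Thus
\[
\Z^\alpha H\equiv\dv_\Gamma\Z^\alpha n-\nG\xi:\nG n\equiv-\Delta_\Gamma\psi+\xi\cdot\Delta_\Gamma n
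=-\Delta_\Gamma\psi+\xi\cdot\nG H-|\nG n|^2\xi_n,
\]
by \eqref{Zn} and the Codazzi equation. If $\alpha\ne0000$, the last term is $\equiv0$ by \eqref{disc}. If $\alpha=0000$, its contribution is cancelled by $\varphi$.
\end{proof}

\section{A priori estimates}

\begin{theorem}[A priori estimates]\label{AP}
There is $C_*=C_*(M)\ge\mathcal N(0)$ with the following property. For each $R$ there is $T_*=T_*(M,R)\in(0,1]$ such that, if \eqref{boot} holds with $T\le T_*$, then $\mathcal N(T)\le C_*$ and \eqref{H1} holds on $[0,T]$ with $3M/2$ in place of $M$.
\end{theorem}

The proof occupies this section. The words ``for small $T$'' refer to a threshold depending only on $M$ and $R$.

\subsection{Estimates for the pressure}

\begin{lemma}\label{press}
Let $X=1+\|[D\omega]_\e\|_{L^2(0,T)}$. Then
\[
\|(DP,Ds)\|_\B+\|D\nabla P\|_2+\|\pt(v,\varrho)\|_3=XO_2,\qquad \se\,\kappa\|Ds\|_{1,\infty}\le\Lambda X .
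\]
\end{lemma}

\begin{proof}
\emph{Step 1: From $P$ to $s$.} If $\nu\kappa^2\pt g+\mathsf cg=h$, Duhamel's formula and Young's inequality give, for $Y=L^2$ or $L^\infty$,
\begin{equation}\label{relax}
\|g\|_{L^2_tY}+\sqrt\nu\,\kappa\|g\|_{L^\infty_tY}\le\Lambda\big(\kappa\|g(0)\|_Y+\|h\|_{L^2_tY}\big).
\end{equation}
Write $\mathsf c=p'(1)+\kappa\mathsf c_1$, where $\mathsf c_1$ is smooth in $(\kappa,\varrho)$. For $|\beta|\le3$,
\[
\Z^\beta Dq-\mathsf c\Z^\beta Ds=\Rm^\beta(\mathsf c_1,D\varrho)=O_\infty,
\]
and this function is also bounded in $L^\infty$ if $|\beta|\le1$. Likewise $\Z^\beta q-\mathsf c\Z^\beta s=O_\infty$ for $1\le|\beta|\le3$. By \eqref{P} and \eqref{relax}, a bound $XO_2$ for any one of $\|\Z^\beta DP\|$, $\|DP\|_{1,\infty}$, or $\|\Z^\beta P\|$ with $|\beta|\ge1$, implies the same bound with $s$ in place of $P$.

\emph{Step 2: Second derivatives of $P$.} By \eqref{DP} and Lemma \ref{basic}(i),
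\begin{equation}\label{DP2}
\|\Delta P\|_\infty\le\Lambda,\qquad\|\Delta P\|_2\le\Lambda\big(A+\kappa^2\|\pt^2s\|_2\big).
\end{equation}
Apply \eqref{dc} to $\nabla P$. First for $k=1$, and then for $k=2$ using the $L^4$ bound in \eqref{mid} and $H^1\subset L^4$, we get
\begin{equation}\label{D2P}
\|D\nabla P\|_k\le\Lambda\big(1+\|\Delta P\|_k+\|\nabla P\|_{k+1}\big).
\end{equation}
The case $k=1$ bounds $Z^\gamma DP$, $|\gamma|=1$, in $L^4$, and so it controls middle terms. Hence, for every coefficient $g$,
\begin{equation}\label{RP}
\|\Rm^\beta(g,DP)\|\le\Lambda\big(A+\|DP\|_{|\beta|-1}+\|\Delta P\|_1\big).
\end{equation}

\emph{Step 3: Use of the momentum equation.} By \eqref{P}, $DP=g_1(f-\pt v)+\e g_2D\omega$ with coefficients $g_1,g_2$. Suppose that we are in case (I), or that $\beta$ is spatial, or that $\beta=000$. Then adding a letter $0$ to $\beta$ does not change its weight. The product rules and \eqref{mid} give
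\[
\|\Z^\beta DP\|\le\Lambda(A+[D\omega]_\e)=XO_2 .
\]
In case (I) this covers all words, and $\|\Delta P\|_2\le\Lambda A$ by \eqref{DP2}.

\emph{Step 4: The other words in case {\rm(II)}.} If $\beta$ contains $0$, Poincar\'e's inequality for $\Z^\beta(P-\tilde P)\in H^1_0$ and Lemma \ref{bdv} give
\begin{equation}\label{poinc}
\|\Z^\beta P\|\lesssim\|D\Z^\beta P\|+O_2 .
\end{equation}
For $\beta=000$, Steps 3 and 1 now yield $\kappa^2\|\pt^3s\|_{H^1}=XO_2$. Distinguishing zero, one and two additional time derivatives, we have
\[
\kappa^2\|\pt^2s\|_2\lesssim\kappa\|\pt^2\varrho\|_{\co2}+\kappa^2\|\pt^3s\|_{H^1}+\kappa^2\|\pt^4\varrho\|=XO_2 .
\]
Thus $\|\Delta P\|_2=XO_2$.

Let $\beta\ne000$ contain $0$. Apply $\Z^\beta$ to $D\cdot(J(D\eta)^{-1}(D\eta)^{-t}DP)=J\Delta P$ and test with $\Z^\beta(P-\tilde P)$. Either $|\beta|\le2$ or $\beta$ contains a spatial letter, so $\|\Z^\beta(J\Delta P)\|_{H^{-1}}\lesssim\|J\Delta P\|_2$. By \eqref{com}, \eqref{RP} and Lemma \ref{bdv},
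\[
\|D\Z^\beta P\|\le\Lambda\|DP\|_{|\beta|-1}+XO_2 .
\]
Induction on $|\beta|$ gives $\|DP\|_3=XO_2$.

\emph{Step 5: Conclusion.} In both cases, \eqref{RP} and \eqref{D2P} bound $\|\nabla P\|_3$ and $\|D\nabla P\|_2$. Then \eqref{sob} bounds $\|DP\|_{1,\infty}$. Step 1 gives the assertions on $Ds$, and \eqref{P} gives the one on $\pt v$.

It remains to bound $\Z^\beta\pt\varrho$ in case (II). If $\beta$ contains a spatial letter, it is controlled by $\|Ds\|_3$, by \eqref{wt}. If $\beta$ is empty or $000$, it is controlled by $\|\varrho\|_4$. For $\beta=0$ and $\beta=00$ it equals $\kappa\pt^2s$ and $\kappa^2\pt^3s$, which are bounded by \eqref{poinc} and Step 1.
\end{proof}

\subsection{Normal derivative estimates: Part I}

\begin{lemma}\label{part1}
We have $X\le\Lambda$, $[D\nabla v]_\e+\se\,\|D^2v\|_{\co2}=O_2$, and $\se\,\|(D\nabla v,D^2v)\|_\infty\le\Lambda A$.
\end{lemma}

\begin{proof}
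For $|\beta|\le3$, test \eqref{omb} with $\zeta=\Z^\beta(\omega-\tilde\omega)$. This function vanishes on $\Gamma$ and satisfies $\|\zeta\|\le\Lambda A$. By \eqref{F} and Lemmas \ref{basic}(iii) and \ref{press},
\begin{equation}\label{ze}
\frac d{dt}\|\zeta\|^2+\frac\e\Lambda\|D\Z^\beta\omega\|^2\le2\Big|\int_\Omega\pt\Z^\beta\tilde\omega\cdot\zeta\,dy\Big|+\Lambda\|G^\beta\|^2+XO_1 .
\end{equation}
Put $x_k=\e\int_0^T\|D\omega\|_k^2dt$ and $x_{-1}=0$. If $|\beta|\le2$, then $\pt\Z^\beta\tilde\omega=XO_2$ and $\|G^\beta\|\le\Lambda(A+\se\,\|D\omega\|_{|\beta|-1})$. Hence $x_k\le\Lambda(X+x_{k-1})$ for $k\le2$.

If $|\beta|=3$, multiply \eqref{ze} by $\e$. By \eqref{mid}, $\se\,\|G^\beta\|\le\Lambda(A+\se\,\|D\omega\|_2)$. By Lemma \ref{basic}(ii) and the product rules,
\[
\pt\Z^\beta\tilde\omega=\sum B_jZ_j\Z^\beta\pt v+XO_2 .
\]
Integrating $Z_j$ by parts, we bound $\e$ times the integral in \eqref{ze} by $XO_2\cdot\e\|\zeta\|_{\co1}$. This is $XO_1$ by Lemma \ref{basic}(iii),(v). So $\e x_3\le\Lambda(X+x_2)$. Together with Lemma \ref{bdv}, these inequalities give $X^2\le\Lambda X$.

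Next, \eqref{dc} applied to $\nabla_iv$ expresses $D\nabla v$, with coefficients, through $D\omega$, $D\dv v$ and $Z_j\nabla v$. We have
\[
D\dv v=-\kappa^2\pt Ds=\nu^{-1}(Dq-DP).
\]
Lemma \ref{press} therefore gives $[D\dv v]_\e=O_2$ and $\se\,\|D\dv v\|_\infty\le\Lambda$. The bounds on $D\nabla v$ follow from \eqref{mid} and Lemmas \ref{basic}(v) and \ref{bdv}. Those on $D^2v=D(D\eta^t\nabla v)$ follow from the product rules.
\end{proof}

From now on we use Lemma \ref{press} with $X\le\Lambda$. By Lemmas \ref{surf}, \ref{press} and \ref{part1}, the time derivative of each quantity in $\E_0$ and in $\|(v,\varrho)\|_3$ is $O_2$ in the corresponding norm. The same holds for $\rho$, $D\eta$ and $a$ in $L^\infty$. Hence, for small $T$,
\begin{equation}\label{low}
\E_0+\|(v,\varrho)\|_3\le C_0,\qquad\text{\eqref{H1} holds with $3M/2$ in place of $M$.}
\end{equation}

\subsection{Normal derivative estimates: Part II}

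\begin{lemma}\label{part2}
For every $r<\infty$, $\|A\|_{L^r(0,T)}\le C(M,R,r)$. In particular, $\|A\|_{L^8(0,T)}\le\Lambda T^{1/16}$.
\end{lemma}

\begin{proof}
We first show that $G^\beta=O_2$ for $|\beta|\le3$. By Lemma \ref{part1} and the definition of a coefficient, only one kind of middle term needs attention. It is $\se\,\phi D\theta$, where $\phi=Z_jZ_lg$ with $g$ an entry of $\mathsf a$ or $\mathsf b$, and $\theta=Z^\gamma\omega$ with $|\gamma|=1$. We know that
\[
\|\phi\|_{L^4}+\|\pt\phi\|+\se\,\|D\phi\|\le\Lambda .
\]
The function $\zeta=Z^\gamma(\omega-\tilde\omega)$ is bounded by $\Lambda$ and vanishes on $\Gamma$. Test \eqref{omb} for $\theta$ with $\phi^2\zeta$. Young's inequality gives
\begin{align*}
\frac d{dt}\|\phi\zeta\|^2+\frac\e\Lambda\|\phi D\theta\|^2\le\Lambda\Big(&\|\phi\|\|\pt\phi\|+\|\phi\|_{L^4}^2\|\pt\tilde\omega\|_1+\e\|D\phi\|^2+\e\|\phi DZ^\gamma\tilde\omega\|^2\\
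&+\|\phi\|^2\big(1+\|F\|_{1,\infty}+\|G^\gamma\|_\infty^2\big)\Big).
\end{align*}
The right side is $O_1$, by \eqref{mid}, \eqref{F} and Lemmas \ref{basic}(iii) and \ref{bdv}. This proves the claim.

Now apply Lemma \ref{A1} to \eqref{omb}. Since $\|F\|_3A=O_{4/3}$, we obtain
\[
\|\omega(t)\|_3^2\le\Lambda+\Lambda\int_0^t(t-\tau)^{-1/2}\,\se\,|\tilde\omega(\tau)|_3^2\,d\tau .
\]
Here $\se\,|\tilde\omega|_3^2=O_2$, and $t^{-1/2}\in L^k(0,1)$ for all $k<2$. By Young's inequality, $\|\omega\|_3$ is bounded in $L^r(0,T)$ for all finite $r$. Finally, \eqref{dc} and Lemma \ref{basic}(i) give $A\le\Lambda(1+\|\omega\|_3)$. The last assertion follows from the case $r=16$.
\end{proof}

\subsection{Higher order conormal energy estimates}

Fix $|\alpha|=4$ and keep the notation of Section 3. We first construct the corrected velocity.

\begin{lemma}\label{test}
There is a field $w=\Z^\alpha v+w_1$ such that
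\begin{gather}
\|w_1(0)\|\le C_0,\qquad \pt w_1=O_2,\qquad \se\,Dw_1=O_8,\label{w1}\\
w\cdot n=\pt\psi+r_3\ \text{ on }\Gamma,\qquad |r_3|_0+\sg\,|r_3|_{H^1}=O_4,\label{w2}\\
\dv w+\kappa^2\pt\Z^\alpha s=\begin{cases}\kappa O_2+O_8,&\alpha\ne0000,\\ \kappa O_2,&\alpha=0000.\end{cases}\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $b=\dv v-\dv_\Gamma v$. Then
\[
\|b\|_{1,\infty}+\se\,\|Db\|_\infty\le\Lambda,\qquad \|D\dv v\|_\infty=\kappa O_2,\qquad\|Db\|_\infty\le\Lambda+\kappa O_2 .
\]
On $\Gamma$ we have $\pt n=-n^k\nG v^k$, and hence
\begin{equation}\label{kin}
(\xi\cdot\nabla v)\cdot n=-\xi\cdot\pt n+b\,\xi_n .
\end{equation}
By Lemma \ref{part1}, the field $\xi\cdot\nabla v$ satisfies the bounds \eqref{w1}.

\emph{Case $\alpha\ne0000$.} Take $w=v^\sharp+W$ with $W=n(\pt-b)\psi_*$. By \eqref{kin}, $w\cdot n=(\pt-b)\psi$, which gives \eqref{w2}.

The function $(\pt-b)\psi_*$ is a combination of terms $\Z^\beta v\cdot Z^\gamma n$ and $\Z^\beta\eta\cdot(\pt-b)Z^\gamma n$ with $|\beta|=3$, $|\gamma|=1$. The second factors are bounded. When a further derivative falls on $Z^\gamma n$ or $\pt Z^\gamma n$, we estimate the product in $H^1\times\co1$, using Lemma \ref{basic}(ii),(iii). This gives
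\[
\|\pt W\|\le\Lambda(1+\|\pt v\|_3),\qquad \|DW\|\le\Lambda(A+\|Db\|_\infty),
\]
and \eqref{w1} follows.

Apply \eqref{al} to $J\dv v=-\kappa^2J\pt s$. We have $\mathcal C(v)=O_8$. By Lemma \ref{basic}(i) and \eqref{sob}, $\widetilde\Z^\alpha(J\dv v)-J\Z^\alpha\dv v=O_\infty$. So \eqref{w3} holds for $v^\sharp$, and hence for $w$.

\emph{Case $\alpha=0000$.} Now $\xi=\delta^2\pt^3v$ and $\psi_*=4\delta^2\pt^2v\cdot\pt n$. Iterating $[\pt,\nabla_i]=-\nabla_iv^k\nabla_k$ gives
\[
\Z^\alpha\dv v=\dv\Z^\alpha v-5\tr(\nabla\xi\nabla v)+\delta^2R_0 .
\]
Here $R_0$ is a polynomial in $\nabla v,\nabla\pt v,\nabla\pt^2v$ of degree one in the last variable. Thus $\|\delta^2R_0\|\le\Lambda A$. The terms of $\delta^2\pt R_0$ are $O_8$, except for a quadratic expression in $\delta\nabla\pt^2v$. The $\co1$ norm of $\delta\nabla\pt^2v$ is at most $\Lambda A$. By \eqref{sob},
\[
\|\pt(J\delta^2R_0)\|_{(H^1)^*}\le\Lambda A^2=O_4 .
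\]
Solve $D\cdot D\phi=J\delta^2R_0$ in $\Omega$, with normal derivative on $\Gamma$ equal to the constant $|\Gamma|^{-1}\int_\Omega J\delta^2R_0\,dy$. Then $\|D\phi\|_{H^1}\le\Lambda A$ and $\pt D\phi=O_4$. Let $W=J^{-1}(D\eta)D\phi$ be the Piola transform of $D\phi$. It satisfies \eqref{w1} and $\dv W=\delta^2R_0$. On $\Gamma$, $W\cdot n$ is the above constant divided by the area element, so $|W\cdot n|_{H^1}\le\Lambda A$.

Set $w=\Z^\alpha v-5\xi\cdot\nabla v+W$. Then $\dv w=\Z^\alpha\dv v-5\xi\cdot\nabla\dv v$, which gives \eqref{w3}. By \eqref{kin},
\[
r_3=-4\delta^2\pt^2v\cdot\pt^2n-5b(\psi-\psi_*)+W\cdot n .
\]
The functions $\delta\pt^2v$, $\pt n$, $\pt^2n$ are bounded by $\Lambda A$ in the algebra $H^{3/2}(\Gamma)$. This proves \eqref{w2}.
\end{proof}

\begin{lemma}\label{energy}
For small $T$,
\[
\sup_{[0,T]}\big(\|\Z^\alpha(v,\varrho)\|^2+|\psi|_0^2+\sigma|\psi|_{H^1}^2\big)+\e\int_0^T\|D\Z^\alpha v\|^2dt\le C_0 .
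\]
\end{lemma}

\begin{proof}
\emph{Step 1: The equation for $w$.} Apply \eqref{al} to $J\dv\Tt=\mm(f-\pt v)$. We have $\|\dv\Tt\|_{W^{1,\infty}}\le\Lambda$. Using each of the two bounds in the minimum in Lemma \ref{null},
\[
\|\mathcal C(q)\|\le\Lambda\|Ds\|_\B=O_2,\qquad \|\mathcal C(\Sv[v])\|\le\Lambda[D\nabla v]_\e=O_2 .
\]
Also $\widetilde\Z^\alpha(\mm\pt v)=\mm\pt\Z^\alpha v+O_2$, where products with two or three derivatives on $\mm$ are estimated in $H^1\times\co1$. Hence $\rho\pt\Z^\alpha v+\dv\Tt^\sharp=O_2$.

If $\alpha=0000$, then $\|\xi\|_{H^1}\le\Lambda A$. So in all cases $D\varphi=O_8$ and $\|(\varphi,\pt\varphi)\|\le\Lambda$. Put $Q=q^\sharp+\varphi$ and $\mathbb U=\Tt^\sharp+\varphi I$. By \eqref{w1} and Lemmas \ref{basic}(v) and \ref{part1},
\[
\rho\pt w+\dv\mathbb U=O_2,\qquad \mathbb U=QI-\Sv[w]+\se\,O_8 .
\]
By \eqref{boot} and \eqref{w1}, we have $\|w\|\le\Lambda$, $\se\,\|w\|_{H^1}=O_2$ and $\e^{1/4}|w|_0=O_4$. Testing with $w$ gives
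\begin{equation}\label{en}
\frac12\frac d{dt}\int_{\Omega_t}\rho|w|^2+\int_{\Omega_t}\Sv[w]:\nabla w-\int_{\Omega_t}Q\dv w+\int_{\Gamma_t}\mathbb Un\cdot w=O_{8/5}.
\end{equation}

\emph{Step 2: The pressure term.} Write $Q=\mathsf c\Z^\alpha s+Q_1$. Then $Q_1$ is the sum of $\varphi-\xi\cdot\nabla q$ and of products of at least two derivatives $\Z^\gamma\varrho$, of total order four, multiplied by smooth functions of $(\kappa,\varrho)$. Since $\kappa\pt\varrho=-\dv v$, Lemmas \ref{basic}(i) and \ref{press} give
\[
\|Q_1\|\le\Lambda,\qquad\|Q_1(0)\|\le C_0,\qquad\kappa\pt Q_1=O_2 .
\]
In particular $\kappa\|Q\|\le\Lambda$. If $\alpha\ne0000$, then also $\|Q\|\le\Lambda(1+\|Ds\|_3)=O_2$. In both cases \eqref{w3} yields
\[
-\int_{\Omega_t}Q\dv w=\kappa^2\int_{\Omega_t}Q\,\pt\frac{Q-Q_1}{\mathsf c}+O_{8/5}=\frac d{dt}\int_{\Omega_t}\frac{\kappa^2Q^2}{2\mathsf c}+O_{8/5}.
\]

\emph{Step 3: The boundary term.} On $\Gamma$ put $E=\Tt-\sigma HI=(n\cdot\Sv[v]n)I-\Sv[v]$. Differentiating $En=0$ shows that $(\Z^\alpha\Tt)n-\sigma(\Z^\alpha H)n$ is a combination of products $\Z^\beta E\,\Z^\gamma n$ with $|\beta|+|\gamma|=4$ and $|\gamma|\ge1$.

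The function $E$ and its first conormal derivatives are bounded by $\Lambda\e$. By the trace inequality and Lemmas \ref{basic} and \ref{part1},
\[
\se\,|n|_3\le\Lambda,\qquad |E|_3\le\Lambda\e(|\nabla v|_3+|n|_3)=\se\,O_3,\qquad \se\,|\Z^\alpha n|_{H^{-1/2}}=O_4 .
\]
For the last bound, use Lemma \ref{basic}(ii) if $\alpha$ contains a spatial letter, and Lemma \ref{basic}(iii) for $\pt n$ otherwise. Also $|\Z^\gamma n|_{L^4}\le\Lambda$ for $|\gamma|\le2$, and $L^{4/3}(\Gamma)\subset H^{-1/2}(\Gamma)$. So each product is $\se\,O_3$ in $H^{-1/2}$, and its pairing with $w$ is $O_{6/5}$.

Next, $q=\sigma H+n\cdot\Sv[v]n$ on $\Gamma$. By Lemma \ref{part1}, $(\xi\cdot\nabla\Tt)n$ differs from $(-a\xi_n+\sigma\xi\cdot\nG H)n$ by at most $\Lambda\se A|\xi|$ pointwise. Since $\e^{1/4}|\xi|_0\le\Lambda$, this error contributes $O_{8/3}$. With \eqref{curv} and \eqref{w2}, we arrive at
\begin{align*}
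\int_{\Gamma_t}\mathbb Un\cdot w&=\int_{\Gamma_t}\big(a\psi-\sigma\Delta_\Gamma\psi+\sigma r_2-a\psi_*\big)(\pt\psi+r_3)+O_{6/5}\\
&=\frac d{dt}\int_{\Gamma_t}\Big(\frac a2\psi^2+\frac\sigma2|\nG\psi|^2+(\sigma r_2-a\psi_*)\psi\Big)+O_{6/5}.
\end{align*}
Here we used $|\pt a|_{L^\infty}=O_2$, $\psi_*\in\Sl(L^2)$ and $\sg\,r_2\in\Sl(H^{-1})$. We also used that the induced metric and its time derivative are bounded in $W^{1,\infty}(\Gamma)$.

\emph{Step 4: Conclusion.} Integrate \eqref{en} in time. The initial terms are at most $C_0$, and the errors are at most $\Lambda T^{1/6}$. For small $T$, the quantities $\|w_1\|$, $\kappa\|Q_1\|$, $|\psi_*|_0$ and $\sg\,|r_2|_{H^{-1}}$ are at most $C_0$. Since $a\ge(2M)^{-1}$, the terms linear in $\psi$ can be absorbed. Finally, $2\mu+3\lambda>0$ and Korn's inequality give
\[
\int_{\Omega_t}\Sv[w]:\nabla w\ge C_0^{-1}\e\|Dw\|^2-C_0\e\|w\|^2 .
\]
The constant depends only on $M$ because, by \eqref{low}, the $C^2$ charts of $\Omega_t$ are controlled by $C_0$. The lemma follows.
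\end{proof}

\subsection{$L^\infty$ estimates}

\begin{lemma}\label{inf}
For small $T$, $\|Dv\|_{1,\infty}\le C_0$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $|\beta|\le1$. For $g=Z^\beta Z_jv$ we have $\|g\|_{\co2}\le\Lambda$, $\|\pt g\|_{\co1}\le\|\pt v\|_3=O_2$ and $\|Dg\|_{\co1}=O_8$. For $g=Z^\beta\dv v=-\kappa^2Z^\beta\pt s$ we have $\|g\|_{\co2}\le\Lambda$. Since every weight is at least $\kappa^2$, this second function also satisfies
\[
\|\pt g\|_{H^1}+\|Dg\|_{\co1}\lesssim\|Ds\|_3+\|\pt\varrho\|_3=O_2 .
\]
Lemma \ref{A3} applies to both and gives $\|(Z_jv,\dv v)\|_{1,\infty}\le C_0+\Lambda T^{1/16}$. By \eqref{low}, $\|\tilde\omega\|_{1,\infty}\le C_0$ for small $T$.

In \eqref{omb} we have $\|Z^\beta F\|_\infty=O_{8/5}$ and $\|G^\beta\|_\infty=O_8$. Lemma \ref{A2} yields $\|\omega\|_{1,\infty}\le C_0+\Lambda T^{1/8}$. We conclude by \eqref{dc} and \eqref{low}.
\end{proof}

\subsection{Proof of Theorem \ref{AP}}

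By \eqref{H2} and Lemma \ref{surf}, $\mathcal N(0)\le C_0$. For small $T$, \eqref{low} bounds $\E_0$ and improves \eqref{H1}. Lemma \ref{part2} gives $\|A\|_{L^8}\le1$, which also bounds the lower order part of the dissipation. Lemmas \ref{energy} and \ref{inf}, together with \eqref{low}, bound $\E_1$ and the top order part of the dissipation by $C_0$. \qed

\section{Proof of the main results}

We use the classical local theory for fixed $(\e,\sigma,\kappa)$ in the following form. Smooth compatible data generate a unique smooth solution on a maximal time interval. This solution extends past any finite time up to which the following hold: $\rho$ is bounded below, $\rho$ is bounded in $W^{1,\infty}\cap H^2$, $u$ is bounded in $W^{2,\infty}$, and $\Gamma_t$ is bounded in $H^{7/2}$ and uniformly embedded. These norms dominate the data norms in the local existence theorems of \cite{ST,Za} for $\sigma>0$ and of \cite{EBS} for $\sigma=0$. Smoothness follows by the usual parabolic bootstrap; compare \cite[Section 5]{MWX}. No uniformity in the parameters is taken from this theory.

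\begin{proof}[Proof of Theorem \ref{T1}]
Take $R=2C_*$ and $T_0=T_*(M,R)$. The function $\mathcal N$ is continuous. By Theorem \ref{AP}, \eqref{boot} therefore holds for every $T\le T_0$ in the maximal interval. The bounds \eqref{C1}--\eqref{C3} on $[0,T]$ follow from Lemmas \ref{press}, \ref{part1} and \ref{part2}. To bound $q$ itself, use the bound on $Dq$ and $q=\sigma H+n\cdot\Sv[v]n$ on $\Gamma$.

Now fix the parameters. The bound on $\e\int\|Dv\|_4^2$ implies that $A$ is bounded in time. So $v$ and $\eta$ are bounded in $W^{2,\infty}$, and $\eta|_\Gamma$ is bounded in $H^{7/2}$. The density is bounded in $W^{1,\infty}$. It is also bounded in $H^2$, by Lemma \ref{press} and \eqref{relax} applied to
\[
\nu\kappa^2\pt D^2s+\mathsf cD^2s=D^2P-D\mathsf c\otimes Ds .
\]
Hence the solution extends to $[0,T_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The bound on $\rho_k-1$ follows from $p(\rho_k)=p(1)+\kappa_k^2q_k$. By \eqref{C1}, $\eta_k$ and $v_k$ are uniformly Lipschitz in $(t,y)$. The boundary value $\sigma_kH_k+n_k\cdot\Sv[v_k]n_k$ of $q_k$ is uniformly Lipschitz in $t$. With \eqref{C2}, this bounds $q_k$ in $C^{1/2}([0,T_0];W^{1,\infty})$. Moreover, $\eta_k|_\Gamma$ is bounded in $L^\infty H^{7/2}$, and $H^{7/2}(\Gamma)$ embeds compactly in $C^2(\Gamma)$. The Arzel\`a--Ascoli theorem gives the stated convergence. The bounds pass to the limit, and $\eta(t)$ is bi-Lipschitz.

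In Eulerian variables, $(\rho_k,u_k,q_k)$ converges uniformly on compact subsets of the limiting fluid region. So \eqref{NS}, written in conservative form, passes to the limit in distributions. The normals and curvatures converge uniformly. If $\e=0$, the viscous stress is $O(\e_k)$. If $\e>0$, then $\pt\nabla v_k$ is bounded in $L^\infty$ and $D\nabla v_k$ is bounded in $L^8L^\infty$. Thus $\nabla v_k$ is equicontinuous and converges uniformly. In both cases \eqref{BC} holds in the limit.
\end{proof}

\section{Appendix}

In the first two lemmas $T,\e\le1$, and $\theta$ is a smooth scalar solution of
\[
\pt\theta-\e D\cdot(\mathsf aD\theta)+\se\,\mathsf b\cdot D\theta=F+\se\,D\cdot G\qquad\text{in }[0,T]\times\Omega .
\]
We assume that $\mathsf a$ is symmetric, $L^{-1}\le\mathsf a\le L$, and $|\mathsf b|+\se\,|D\mathsf a|\le L$. Constants depend only on $L$ and $\Omega$.

\begin{lemma}\label{A1}
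For $0<t\le T$,
\[
\|\theta(t)\|^2\le C\|\theta(0)\|^2+C\int_0^t\Big(\|\theta\|^2+\|F\|\|\theta\|+\|G\|^2+\sqrt{\frac\e{t-\tau}}\,|\theta|_0^2\Big)d\tau .
\]
\end{lemma}

\begin{proof}
Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\Gamma$ near $\Gamma$. For $\tau<t$ set
\[
z=\frac{d}{\sqrt{\e(t-\tau)}},\qquad \chi=\Phi(z),\qquad \Phi(z)=\int_0^ze^{-K(x+x^2)}dx .
\]
A direct computation gives
\begin{multline*}
\partial_\tau\chi+\e D\cdot(\mathsf aD\chi)+\e|D\chi|^2\\
=\frac{\Phi'(z)}{t-\tau}\Big(\frac z2-K(1+2z)\,\mathsf aDd\cdot Dd+\sqrt{\e(t-\tau)}\,D\cdot(\mathsf aDd)+\Phi'(z)|Dd|^2\Big).
\end{multline*}
Fix $K$ so large that this is nonpositive near $\Gamma$, where $|Dd|=1$. Elsewhere $z\gtrsim(t-\tau)^{-1/2}$, so the expression is bounded.

Multiply the equation by $2\chi\theta$. Since $\chi=0$ on $\Gamma$, the first integration by parts produces no boundary term. The diffusion leaves, besides the dissipation, the term
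\[
-\e\int_\Omega\mathsf aD\chi\cdot D\theta^2\le\e\int_\Omega\theta^2D\cdot(\mathsf aD\chi)+C\sqrt{\frac\e{t-\tau}}\,|\theta|_0^2 .
\]
Also $2\se\,|\theta G\cdot D\chi|\le\e|D\chi|^2\theta^2+|G|^2$. The terms $\se\,\chi G\cdot D\theta$ and $\se\,\chi\theta\,\mathsf b\cdot D\theta$ are handled by Young's inequality and the dissipation. Thus $\frac d{d\tau}\int\chi\theta^2$ is bounded by $C$ times the integrand in the statement. Integrate, and note that $\chi\to\Phi(\infty)>0$ in $\Omega$ as $\tau\uparrow t$.
\end{proof}

\begin{lemma}\label{A2}
Let $k_0$ be the supremum of $|\theta|$ on $\{t=0\}$ and on $[0,T]\times\Gamma$. Then
\[
\sup|\theta|\le k_0+\|F\|_{L^1L^\infty}+C\|G\|_{L^4L^\infty}.
\]
\end{lemma}

\begin{proof}
The function $g=\theta-k_0-\int_0^t\|F\|_\infty$ is a subsolution with source $\se\,D\cdot G$. For $k\ge0$, extend $g_k=(g-k)_+$ by zero outside $\Omega$. Work in the variable $Y=y/\se$, which removes $\e$. Put $\phi=e^{-|Y-Y_0|}$ and
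\[
U(k)=\sup_{Y_0}\Big(\int_0^T\big|\{g(t)>k\}\cap\{|Y-Y_0|<1\}\big|^2dt\Big)^{1/2}\le C .
\]
Test with $g_k\phi^2$, use Gronwall's lemma, and cover $\mathbb R^3$ by unit balls. This gives
\[
\|g_k\phi\|^2_{L^\infty L^2\cap L^2H^1}\le C\int_0^T\|G\|_\infty^2\int_{\{g>k\}}\phi^2\,dY\,dt\le C\|G\|_{L^4L^\infty}^2U(k).
\]
The left side controls the square of the $L^{16/3}_tL^{8/3}(\mathbb R^3)$ norm. Hence, for $k'>k$,
\[
(k'-k)^2U(k')^{3/4}\le C\|G\|^2_{L^4L^\infty}U(k).
\]
The De Giorgi--Stampacchia iteration gives $U(k)=0$ for $k\ge C\|G\|_{L^4L^\infty}$. The same argument applies to $-\theta$.
\end{proof}

\begin{lemma}\label{A3}
Let $g$ be smooth on $[0,T]\times\overline\Omega$, $T\le1$, with
\[
\|g\|_{L^\infty\co2}+\|\pt g\|_{L^2\co1}+\|Dg(0)\|_{\co1}\le1 .
\]
Assume that $\|Dg\|_{L^4\co1}\le1$, or that $\|Dg\|_{L^2\co1}+\|\pt Dg\|_{L^2L^2}\le1$. Then $\|g(t)-g(0)\|_\infty\le CT^{1/16}$.
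\end{lemma}

\begin{proof}
Subtract $g(0)$, extend by zero to $t<0$, and localize to a chart $\mathbb R^2\times\{z>0\}$. Let $g_\ell$, $\ell=1,2,4,\dots$, be the Littlewood--Paley pieces in $\mathbb R^2$. Then
\[
\|g_\ell\|_{L^\infty L^2}\lesssim\min(\ell^{-2},T^{1/2}\ell^{-1}),\quad \|\pt g_\ell\|_{L^2L^2}\lesssim\ell^{-1},\quad \|\partial_zg_\ell\|_{L^4L^2}\lesssim\ell^{-3/4}.
\]
Under the second hypothesis, the last bound follows by interpolation between $\|\partial_zg_\ell\|_{L^2L^2}\lesssim\ell^{-1}$ and
\[
\|\partial_zg_\ell\|_{L^\infty L^2}^2\le2\|\partial_zg_\ell\|_{L^2L^2}\|\pt\partial_zg_\ell\|_{L^2L^2}\lesssim\ell^{-1}.
\]
Fix $(t,z)$. Let $m_\tau\in L^2(\mathbb R^2)$ be the mean of $g_\ell$ over $(t-\tau,t)\times(z,z+\ell^{-1/4}\tau^{3/4})$. The inequalities of Poincar\'e and H\"older give
\[
\|m_\tau-m_{\tau/2}\|_{L^2(\mathbb R^2)}\lesssim\ell^{-7/8}\tau^{1/8},\qquad \|m_\tau\|_{L^2(\mathbb R^2)}\le\ell^{1/8}\tau^{-3/8}\|g_\ell\|_{L^\infty L^2}.
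\]
Sum the differences, starting from $\tau=\ell^{-2}$ or from $\tau=T$. This gives
\[
\|g_\ell(t,\cdot,z)\|_{L^2(\mathbb R^2)}\lesssim\min(\ell^{-9/8},T^{1/8}\ell^{-7/8}).
\]
By Bernstein's inequality, $\|g(t)\|_\infty\lesssim\sum_\ell\min(\ell^{-1/8},(T\ell)^{1/8})\lesssim T^{1/16}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989).
\bibitem{DL} M. Disconzi, C. Luo, On the incompressible limit for the compressible free-boundary Euler equations with surface tension in the case of a liquid, arXiv:1901.09799.
\bibitem{EL} T. Elgindi, D. Lee, Uniform regularity for free-boundary Navier--Stokes equations with surface tension, arXiv:1403.0980.
\bibitem{EBS} Y. Enomoto, L. von Below, Y. Shibata, On some free boundary problem for a compressible barotropic viscous fluid flow, \emph{Ann. Univ. Ferrara} 60 (2014).
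\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GW} X. Gu, Yanjin Wang, Well-posedness and low Mach number limit of the free boundary problem for the Euler--Fourier system, arXiv:2308.15332.
\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).
\bibitem{LL} H. Lindblad, C. Luo, A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit, arXiv:1611.05278.
\bibitem{LZ} C. Luo, J. Zhang, Compressible gravity-capillary water waves with vorticity: local well-posedness, incompressible and zero-surface-tension limits, arXiv:2211.03600.
\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 223 (2017); arXiv:1202.0657.
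\bibitem{MRS} N. Masmoudi, F. Rousset, C. Sun, Incompressible limit for the free surface Navier--Stokes system, arXiv:2110.07913.
\bibitem{MWX} Y. Mei, Yong Wang, Z. Xin, Uniform regularity for the free surface compressible Navier--Stokes equations with or without surface tension, \emph{Math. Models Methods Appl. Sci.} 28 (2018); arXiv:1504.01084.
\bibitem{SV} P. Secchi, A. Valli, A free boundary problem for compressible viscous fluids, \emph{J. Reine Angew. Math.} 341 (1983), 1--31.
\bibitem{ST} V. A. Solonnikov, A. Tani, Free boundary problem for a viscous compressible flow with a surface tension, in \emph{Constantin Carath\'eodory: An International Tribute}, World Scientific, 1991.
\bibitem{WX} Yanjin Wang, Z. Xin, Vanishing viscosity and surface tension limits of incompressible viscous surface waves, arXiv:1504.00152.
\bibitem{Za} W. Zajaczkowski, On local motion of a compressible barotropic viscous fluid bounded by a free surface, \emph{Banach Center Publ.} 27 (1992), 511--553.
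\bibitem{Zh} J. Zhang, Local well-posedness and incompressible limit of the free-boundary problem in compressible elastodynamics, \emph{Arch. Ration. Mech. Anal.} 244 (2022).
\end{thebibliography}
\end{document}
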